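# Parametric Prediction from Nonparametric Agents: A Threshold at Dimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal buys observations from $N$ rational agents in order to estimate a $d$-dimensional parameter, and minimizes her prediction error plus her payments. Each agent has an arbitrary private cost function, secretly chooses how many observations to collect, and may fabricate what he submits. Payments must be nonnegative. We show that, in every regular statistical model, the dimension $d$ decides what the principal can achieve. First, when $d\ge2$, we design a truthful mechanism called PACE (Prizes And Clock Elicitation) that needs neither a prior on costs nor access to the true parameter. Its loss is within a constant factor of the full-information optimum without the most valuable agent. Second, when $d=1$, every mechanism loses a factor of order $N^{1/3}$ against this benchmark, even with a known cost distribution, access to the true parameter, and many rounds of interaction. PACE matches this bound when the true parameter is revealed. For convex costs and a single round of data collection, the optimal factor at $d=1$ is of order $N^{1/4}$.

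## 1. Introduction

### 1.1 Background and Motivations

Polls, consumer surveys, and crowdsensing systems rely on a surveyor (the principal, "she") who pays workers (the agents, each "he") to gather data. She does not know what the work costs them, cannot see how much of it they do, and cannot tell genuine observations from invented ones.

Luo, Shah, Huang, and Walrand (2018) formulate this joint problem of incentives and prediction, and solve it with their COPE mechanism under three assumptions. Each cost function is described by one parameter with a known distribution. The true value is eventually revealed. Finally, agents can be fined without limit, since the payment is a constant minus a multiple of the squared error. Their paper asks how to remove the first two assumptions. The third matters as well, because crowdsourcing platforms generally cannot charge their workers.

Removing all three assumptions raises two difficulties.

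First, without fines, an agent risks nothing by posing as an expert. He can take the expert's contract, do little work, and occasionally be paid for a lucky guess. This rent is available to all $N$ agents, so a larger crowd may be more expensive to use.

Second, without ground truth, each agent must be checked against his peers. The amount of data they collect depends on prices, and prices depend on the reported costs, including his own.

We show that these difficulties cost only a constant factor when the unknown parameter has at least two coordinates. When it has one coordinate, the first difficulty alone costs a power of $N$.

### 1.2 Results and Contributions

We compare a mechanism with a principal who knows all costs, dictates all efforts, and reimburses only the costs, but has lost her most valuable agent. The worst-case ratio of the two losses is the *competitive ratio*. Our contributions are the following.

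- *A constant ratio for $d\ge2$*: PACE has a competitive ratio that depends only on the statistical model. It allows arbitrary costs, including fixed costs and capacity limits. It uses nonnegative payments, no cost prior, and no ground truth, and honest behavior is an exact ex-post equilibrium (Theorem 2).

- *A polynomial barrier for $d=1$*: In every regular one-parameter model, every equilibrium of every mechanism loses a factor $\Omega(N^{1/3})$ on a suitable i.i.d. cost distribution. For single-round mechanisms, linear costs already force $\Omega(N^{1/4})$ (Theorem 3). PACE attains both exponents.

- *An explicit Gaussian solution*: In the continuous Gaussian model of Luo et al. (2018), taken with $d\ge2$ and arbitrary convex costs, a deterministic version of PACE has closed-form payments. Its ratio is at most 13 against the optimum without two agents (Theorem 1).

Table 1 summarizes the general results. All lower bounds hold even with ground truth.

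**Table 1. Optimal competitive ratio in a regular model**

| Dimension | Costs | Mechanisms | Ratio | Upper bound uses ground truth? |
|---|---|---|---|---|
| $d\ge2$ | arbitrary | all | $\Theta(1)$ | no |
| $d=1$ | arbitrary | all | $\Theta(N^{1/3})$ | yes |
| $d=1$ | convex, or linear | single-round | $\Theta(N^{1/4})$ | no |

Section 2 discusses earlier work and Section 3 sets up the problem. Section 4 presents PACE, Section 5 gives the lower bounds, and Section 6 concludes. The proofs are in the Appendix.

## 2. Related Work

Quadratic-error contracts for forecasters with private costs go back to Osband (1989), and Luo et al. (2018) is our starting point. Scoring against peers follows Miller et al. (2005). For estimation without ground truth, Cai et al. (2015) induce optimal efforts, and Chen et al. (2019, 2025) also induce truthful submissions in Gaussian models. These three papers take the agents' cost or effort functions as known.

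Other work allows private costs but takes the delivered data to be genuine. Chen and Zheng (2019) give a prior-free mechanism of this kind. Hu et al. (2026) study our objective with private per-sample costs and private data quality. They obtain approximate truthfulness and compare with the second-best seller. In our model an agent can also shirk and invent the missing observations.

Under limited liability, Wu (2024) characterizes when a fixed prize for an accurate report is optimal for one agent with a given cost function, and our general mechanism uses such prizes. Saig et al. (2023) and Ananthakrishnan et al. (2024) delegate learning to one agent, who is evaluated on the principal's test data. In procurement, Chakraborty et al. (2021) observe that inefficient bidders earn rent by imitating efficient ones and then shirking, and that competition aggravates this. That force drives our lower bounds. We determine its size in statistical problems and show that it depends on the dimension.

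Several of our tools are borrowed. Pricing each agent from the others' bids, and excluding a monopolist from the benchmark, follow Goldberg et al. (2006). Multiplying scores across questions appears in Shah and Zhou (2015), and rewarding outcomes relative to their expected frequency appears in Prelec (2004). Random audits with scaled rewards are classical (see Mookherjee and Png 1989). The forgery in our lower bound is related to sample amplification (Axelrod et al. 2020), although we need pointwise domination of densities rather than closeness in total variation.

We know of no earlier constant-factor guarantee that combines private costs, hidden effort, fabricated data, and nonnegative payments, even with ground truth. We also know of no earlier statement of the threshold at $d=2$.

## 3. Problem Setting

### 3.1 System Model

A parameter $x^*$ in an open convex set $\mathcal X\subseteq\mathbb R^d$ is drawn from a public prior density $\pi$. Given $x^*=x$, observations are independent with a public density $p(y\mid x)$ relative to some base measure. We write $P_x$ and $\mathbb E_x$ for probability and expectation given $x^*=x$. There are $N\ge3$ agents.

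**Effort Level and Cost Function**: Agent $n$ chooses a number $q_n\in\{1,2,\dots\}$ of observations before seeing any of them. His private cost function is any $C_n:\{1,2,\dots\}\to[0,\infty]$ with $C_n(1)=0$ and $C_n(q)\to\infty$ as $q\to\infty$. Thus one observation, such as his own opinion, is free.

**Reports and Payments**: Agents first report their costs, and the principal sends each a contract and a requested effort. Agents then choose their actual efforts and submit whatever data they wish. The principal makes a prediction $\hat x$ and pays $R_n\ge0$ to agent $n$. She may randomize. We say that she *has ground truth* if $x^*$ is revealed after the prediction and can be used in the payments.

**Payoffs**: Agent $n$ maximizes $\mathbb E[R_n-C_n(q_n)]$. The principal minimizes
$$\mathcal L=\mathbb E\Big[\ell(x^*,\hat x)+\sum_nR_n\Big],\qquad\text{where } (x_1-\hat x_1)^2\le\ell(x,\hat x)\le\|x-\hat x\|^2 .$$
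She may therefore care about all coordinates or only the first. Let $B(Q)$ be the Bayes risk under $\ell$ from $Q$ genuine observations.

### 3.2 Design Objective

An agent is *honest* if he reports his cost function truthfully, exerts the requested effort, and submits his observations unchanged.

**Definition 1 (EPIC: Ex-Post Incentive Compatibility).** A mechanism is EPIC if, for every cost profile, honesty maximizes each agent's expected payoff when the others are honest. Deviations may combine a false cost report, a different effort, and altered data.

Individual rationality follows from EPIC, because $q_n=1$ is free and $R_n\ge0$.

**Definition 2 (Competitive Ratio).** For $j\in\{0,1,2\}$, let
$$\mathrm{OPT}_j=\max_{S:\,|S|=N-j}\ \inf_{(q_n)_{n\in S}}\Big[B\Big(\sum_{n\in S}q_n\Big)+\sum_{n\in S}C_n(q_n)\Big].$$
An EPIC mechanism has ratio $\Gamma$ against $\mathrm{OPT}_j$ if honest play gives $\mathcal L\le\Gamma\cdot\mathrm{OPT}_j$ for every cost profile.

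We have $\mathrm{OPT}_0\le\mathrm{OPT}_1\le\mathrm{OPT}_2$. No bounded ratio against $\mathrm{OPT}_0$ is possible in the models below. Suppose that only one agent can collect more than one observation, and that he can collect up to $\bar q$ at a total cost of either $0$ or $\bar q^{-1/2}$. A bounded ratio requires paying the second type $\Omega(\bar q^{-1/2})$ as $\bar q\to\infty$. The first type can claim the same payment, although his profile has $\mathrm{OPT}_0=O(1/\bar q)$. Our goal is therefore the best ratio against $\mathrm{OPT}_1$.

## 4. The PACE Mechanism

PACE offers contracts indexed by a *level* $r$. Roughly, a level-$r$ contract pays up to $1/r$ for up to $r$ observations, so a higher level means a lower price. Algorithm 1 gives the structure. We first work out a Gaussian example and then treat general models.

> **Algorithm 1: PACE**
>
> Step 1: Each agent reports a cost function.
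>
> Step 2: The principal computes a level $r_n$ for agent $n$ from the *other* agents' reports.
>
> Step 3: She sends agent $n$ a contract and requests his best response under his reported cost.
>
> Step 4: The agents collect and submit observations.
>
> Step 5: She predicts from the pooled submissions, and pays each agent according to how well his submission predicts those of his peers.

### 4.1 An Example Setting: Gaussian Observations

In this subsection only, effort is a real number $q_n\ge0$ and there is no free observation. The prior is $\mathcal N(\mu,I/\tau)$ on $\mathbb R^d$ with $d\ge2$, and agent $n$ observes $y_n\sim\mathcal N(x^*,I/q_n)$. Each $C_n:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, with $C_n(0)=0$ and $C_n(q)\to\infty$. The loss is $\|x^*-\hat x\|^2/d$, so $B(Q)=1/(\tau+Q)$.

Using the reported costs, define
$$V_r(q)=\frac1r-\frac1{r+q},\qquad s_n(r)=\arg\max_{q\ge0}\,[V_r(q)-C_n(q)],\qquad w_n(r)=\min\{1,s_n(r)/r\}.$$
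The level and requested effort of agent $n$ are
$$r_n=\inf\Big\{r\ge\tau:\sum_{m\ne n}w_m(r)<2\Big\},\qquad q_n=s_n(r_n).\tag{1}$$
Set $\varepsilon=1/(3N)$. If fewer than two of the $q_n$ are positive, the principal hires nobody, predicts $\mu$, and pays each agent $\varepsilon/r_n$.

Otherwise she collects submissions $\hat y_m$ and predicts the posterior mean. To pay agent $n$, she computes his peers' posterior precision and mean,
$$T=\tau+\sum_{m\ne n}q_m,\qquad z=\frac1T\Big(\tau\mu+\sum_{m\ne n}q_m\hat y_m\Big).$$
Write $r=r_n$. We will show that $T>r$ always holds. Put
$$H=\frac1r-\frac1T,\qquad \eta=\frac1{1+\varepsilon Hr},\qquad h=\frac H\eta,\qquad b=\frac H{1-\eta}.$$
She converts his submission into the guess $a=\mu+b(\hat y_n-\mu)/(b+1/T+1/q_n)$, with $a=\mu$ if $q_n=0$. Let $\varphi(\cdot\,;v)$ be the centered normal density with variance $v$. The payment is
$$R_n=\frac{\sigma_1\sigma_2}{r},\qquad \sigma_l=\frac1{\eta\sqrt{rh}}\cdot\frac{\varphi(z_l-\mu_l;\,b)}{\varphi(z_l-\mu_l;\,1/\tau-1/T)}\cdot e^{-(a_l-z_l)^2/(2h)}.\tag{2}$$

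The exponential rewards agreement with the peers, and the density ratio removes nearly all the profit from guessing with the prior alone. With effort $q$, each score has optimal expectation $\sqrt{\varepsilon+q/(r+q)}$. Multiplying *two* scores removes the square root, and the expected payment becomes $\varepsilon/r+V_r(q)$.

**Theorem 1.** *In the Gaussian setting with $d\ge2$ and convex costs, PACE is EPIC, makes nonnegative payments, uses no ground truth, and satisfies $\mathcal L\le13\,\mathrm{OPT}_2$ for every cost profile.*

The proof is in Appendix A.

### 4.2 General Setting

#### 4.2.1 Assumptions

We return to the model of Section 3. We call it *regular* if the following hold for some constant $\Lambda$.

- **(A1) Prior.** $\pi$ is $C^2$ on $\mathbb R^d$ with integrable first and second derivatives, and its support is at positive distance from $\mathbb R^d\setminus\mathcal X$.
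- **(A2) Likelihood.** $p(y\mid x)$ is positive and $C^2$ in $x$, and $\|\nabla_x^2\log p(y\mid x)\|\le\Lambda$ for all $y$ and all $x\in\mathcal X$.
- **(A3) Estimability.** For each $q\ge1$, some estimator $\bar x_q$ based on $q$ observations satisfies $\mathbb E_x\|\bar x_q-x\|^4\le\Lambda^2/q^2$ for all $x\in\mathcal X$.

The Gaussian location model with a Gaussian prior is regular. So are the following, with any $C^2$ prior compactly supported in a bounded $\mathcal X$: polls with $d+1$ answers whose probabilities are bounded away from zero, and Gaussian linear or logistic regression with bounded random covariates of full rank.

From now on, all constants depend only on the statistical model, and never on $N$ or the costs.

#### 4.2.2 Mechanism

Let $k=\min\{d,2\}$ and $\omega(u)=\min\{1,u\}^{k/2}$. The mechanism has two parameters: a prize scale $A\in(0,1]$ and a threshold $\xi$.

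**Forecaster Contract**: At an integer level $r$, the reference $z$ is the estimator $\bar x_r$ applied to $r$ observations of other agents. A guess $a\in\mathbb R^k$ *hits* if $|a_l-z_l|\le r^{-1/2}$ for all $l\le k$, and a hit earns the prize $A/r$. The principal computes from the agent's submission the guess with the highest posterior probability of a hit. A measurable maximizer exists, because this probability is upper semicontinuous in $a$ and vanishes at infinity. Let $v_r(q)$ be the resulting hit probability with $q$ genuine observations.

**Lemma 1.** *There are constants $0<\alpha\le1\le\beta$ such that $\alpha\,\omega(q/r)\le v_r(q)\le\beta\,\omega(q/r)$ for all $q,r\ge1$.*

Fix an integer $M>(2\beta/\alpha)^2$. The levels are $1,M,M^2,\dots$, and we require $0<\xi\le1/M$. Let $s_n(r)$ be the smallest maximizer of $(A/r)v_r(q)-C_n(q)$, and let $w_n(r)=\min\{1,s_n(r)/r\}$.

**Auditor Contract**: Fix a set $\Phi$ of outcomes as in Lemma 3 of the Appendix, and let $g(x)=P_x(\Phi)$. An auditor receives the Brier (1950) score $1-(\mathbf 1\{y'\in\Phi\}-\hat g)^2$. Here $y'$ is one observation of another agent, and $\hat g$ is the posterior mean of $g(x^*)$ given the auditor's submission. Let $e(q)$ be the minimum mean squared error for $g(x^*)$ from $q$ observations. Let $t_n$ be the smallest minimizer of $e(q)+C_n(q)$, and put $T_n=\sum_{m\ne n}t_m$.

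The optimizers $s_n(r)$ and $t_n$ exist because $v_r$ and $e$ are bounded and $C_n(q)\to\infty$.

**Clock**: At tick $j=0,1,2,\dots$, agent $m$ has the tentative level $r_m(j)=M^{\lfloor(j+m-1)/N\rfloor}$. Each tick raises exactly one agent's level. Tick $j$ *passes for $n$* if
$$\sum_{m\ne n}w_m(r_m(j))\ge\xi\qquad\text{and}\qquad r_n(j)\le T_n.\tag{3}$$
Tick $0$ always passes. Let $j_n$ be the last tick before the first failure, and set $r_n=r_n(j_n)$. This level does not depend on the report of agent $n$.

**Audit Lottery**: Let $\nu_n=1/(Nr_n)$. The principal secretly and independently draws an agent $I$ and a number $U\in[0,1]$, both uniformly.

- Agent $n$ is an auditor if $n\ne I$ and $U\le\nu_n$. He is asked for $t_n$ observations and is scored against the first observation submitted by $I$.
- Otherwise he is a forecaster and is asked for $s_n(r_n)$ observations. He is *checked* if $I=n$ and $U\le\min_m\nu_m$. In that event all other agents are auditors, and the first $r_n$ of their $T_n$ observations form his reference.

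Each agent is told only his own level, role, and requested effort. Let $\chi_n>0$ be the probability that $n$ is checked given that he is a forecaster. A forecaster receives $A/(r_n\chi_n)$ if he is checked and hits, and zero otherwise. A submission of the wrong size earns zero. The prediction is $\bar x_Q$, applied to all $Q$ submitted observations.

**Variant with Ground Truth**: If $x^*$ is revealed, the principal simulates each reference from $P_{x^*}$. She drops the lottery and the second condition in (3). Every agent is then a checked forecaster, with $\chi_n=1$.

#### 4.2.3 Guarantees

**Theorem 2.** *In every regular model, PACE is EPIC and makes nonnegative payments. For every $N$ and every cost profile, it has the following guarantees.*

*(a) If $d\ge2$, then without ground truth and with $A=1$, $\xi=1/M$,*
$$\mathcal L=O(1)\cdot\mathrm{OPT}_1 .$$

*(b) If $d=1$, then with ground truth and with $A=1$, $\xi=N^{-1/3}/M$, we have $\mathcal L=O(N^{1/3})\cdot\mathrm{OPT}_1$.*

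*(c) If $d=1$ and the costs are convex, then without ground truth and with $A=N^{-1/2}$, $\xi=1/M$, we have $\mathcal L=O(N^{1/4})\cdot\mathrm{OPT}_1$.*

The proof is in Appendix B.

## 5. Limits of Scalar Prediction

### 5.1 Lower Bounds

For the lower bounds we give the principal more power. She has ground truth, and the cost functions are i.i.d. from a distribution she knows. A *multi-round* mechanism may exchange arbitrary messages over finitely many rounds, and may collect data between rounds. The bound holds whether each agent chooses his sample size once or samples adaptively. A mechanism is *single-round* if all efforts are chosen before anyone sees an observation, as in COPE and PACE.

**Theorem 3.** *For every regular model with $d=1$ there is $c>0$ such that the following hold for all $N\ge3$.*

*(a) For some cost distribution, every Bayesian Nash equilibrium of every multi-round mechanism with nonnegative payments has expected loss at least $cN^{1/3}\,\mathbb E[\mathrm{OPT}_2]$.*

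*(b) For some distribution over linear costs, every Bayesian Nash equilibrium of every single-round mechanism with nonnegative payments has expected loss at least $cN^{1/4}\,\mathbb E[\mathrm{OPT}_2]$. This also holds in the continuous Gaussian model of Section 4.1 with $d=1$.*

The proof is in Appendix C. Honest play in an EPIC mechanism is a Bayesian Nash equilibrium, and $\mathrm{OPT}_2\ge\mathrm{OPT}_1$. Theorems 2 and 3 therefore give Table 1.

### 5.2 Engineering Takeaways

A guess based on $q$ observations falls in a small $k$-dimensional target with probability proportional to $q^{k/2}$. With two coordinates, a prize thus acts as a price per observation. With one coordinate, it pays in proportion to $\sqrt q$ and overpays agents who know little. Lemma 5 in the Appendix shows that no nonnegative payment rule avoids this.

The barrier comes from hidden effort. If observations could not be falsified, the principal could simply pay $r^{-1}\min\{1,q/r\}$ at level $r$. The proof of Theorem 2, with $k=2$ and no audits, would then give a constant ratio at $d=1$.

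The second coordinate need not interest the principal, since $\ell$ may depend on $x_1$ alone. A surveyor who wants one number can gain a power of $N$ by attaching a second question to her survey, provided that each observation answers both questions together.

## 6. Conclusions

We have determined, up to constants, how well a principal who cannot impose fines can buy data from agents with arbitrary private costs and hidden effort. With two or more parameters, she comes within a constant factor of the optimum without her best agent, and needs neither a cost prior nor ground truth. With one parameter, she loses a power of $N$ even if she has both.

Our mechanisms have limitations. They rely on a common statistical model, on efforts chosen before the data are seen, and on risk neutrality, since payments without ground truth can have large or infinite variance. Honesty is a weak best response, and uninformative equilibria may exist. Chen et al. (2025) show in a related model that dominant strategies are unattainable without verification.

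Two exponents at $d=1$ remain open. For arbitrary costs without ground truth, the exponent lies between $1/3$ and $1/2$, where the upper bound follows from (7) and (8) below with $A=1$ and $\xi=1/M$. For convex costs, multi-round mechanisms might improve on $1/4$.

## Appendix: Full Proofs

### A. Proof of Theorem 1: Gaussian Observations

We compute the value of the contract, show that a reference is available, verify incentives, and bound the loss.

**Step 1. Value of the contract**

Suppose that $T>r\ge\tau$, that the peers are honest, and that agent $n$ exerts effort $q$. In each coordinate, $z_l\sim\mathcal N(\mu_l,1/\tau-1/T)$. The difference $y_{n,l}-z_l$ is centered normal, independent of $z_l$, with variance $s=1/T+1/q$.

The density ratio in (2) replaces the law of $z_l$ by $\mathcal N(\mu_l,b)$ and preserves the law of $y_{n,l}$ given $z_l$. Under the new law, $z_l$ given $y_{n,l}$ is normal with mean $a_l^*=\mu_l+b(y_{n,l}-\mu_l)/(b+s)$ and variance $u=bs/(b+s)$. For $q=0$, read $a^*_l=\mu_l$ and $u=b$. Under this law,
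$$\mathbb E\big[h^{-1/2}e^{-(a_l-z_l)^2/(2h)}\,\big|\,y_n\big]=(h+u)^{-1/2}e^{-(a_l-a_l^*)^2/(2(h+u))},$$
which is largest at $a_l=a_l^*$.

The definitions give $b/(h+b)=\eta$, $hb/(h+b)=H$, and $1/(h+b)=\eta^2\varepsilon r$. Since $H+s=1/r+1/q$,
$$\frac1{h+u}=\frac1{h+b}+\frac{\eta^2}{H+s}=\eta^2r\Big(\varepsilon+\frac q{r+q}\Big).$$
The coordinates of $z$ are independent given $y_n$. Hence no submission earns more than $\varepsilon/r+V_r(q)$ in expectation. A truthful submission earns exactly this amount when $q$ is the requested effort.

**Step 2. Availability of the reference**

The unique maximizer $s=s_n(r)$ satisfies $(r+s)^{-2}\in\partial C_n(s)$. Monotonicity of the subdifferential gives $0\le s_n(r)-s_n(r')\le r'-r$ for $r<r'$. Thus $w_n$ is continuous, nonincreasing, and tends to zero. So $r_n$ is finite, and $\sum_{m\ne n}w_m(r_n)\le2$, with equality if $r_n>\tau$.

Fix any reports and let $r^\circ=\max_nr_n$. If $r^\circ>\tau$, then $\sum_mw_m(r^\circ)\ge2$. As $w_n\le1$ and $q_m\ge s_m(r^\circ)$, we get $\sum_{m\ne n}q_m\ge r^\circ$ for every $n$. Hence at least two efforts are positive, and $T>r_n$ for every agent. If $r^\circ=\tau$ and two efforts are positive, then again $T>\tau=r_n$.

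**Step 3. Honesty is optimal**

The level $r_n$ does not depend on the report of $n$. By Steps 1 and 2, no deviation gives him more than $\varepsilon/r_n+\max_q[V_{r_n}(q)-C_n(q)]$. Honesty attains this bound, except when nobody is hired and $s_n(r_n)>0$.

In that exceptional case, all levels equal $\tau$ and $s_m(\tau)=0$ for every $m\ne n$. Levels never fall below $\tau$, so nobody is hired whatever $n$ reports. Honesty is then optimal as well.

**Step 4. The principal's loss**

Let $n_*$ have the smallest level, $\rho$. By Step 2, the prediction error is at most $1/\rho$. Also, $\sum_nw_n(r_n)\le1+\sum_{m\ne n_*}w_m(\rho)\le3$. Since $V_r(s_n(r))\le w_n(r)/r$, the expected payments total at most $(N\varepsilon+3)/\rho$. Hence $\mathcal L\le13/(3\rho)$.

At most one $m\ne n_*$ has $s_m(\rho)>\rho$. Otherwise the sum in (1) would remain at least 2 slightly beyond $\rho$. Remove $n_*$ and that agent, or any second agent if there is none. The remaining agents satisfy $s_m(\rho)\le\rho$ and $\sum_ms_m(\rho)\le2\rho$. The subgradient inequality gives $C_m(q)\ge(q-s_m(\rho))_+/(4\rho^2)$. Writing $X=\tau+\sum_mq_m$ and using $\tau\le\rho$,
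$$\mathrm{OPT}_2\ge\inf_{X>0}\Big[\frac1X+\frac{(X-3\rho)_+}{4\rho^2}\Big]=\frac1{3\rho}.$$
Therefore $\mathcal L\le13\,\mathrm{OPT}_2$. $\square$

### B. Proof of Theorem 2: General Setting

Step 1 proves the statistical estimates, and Step 2 derives properties of best responses. Step 3 verifies incentives. Steps 4 and 5 compare the loss and the benchmark with a common level $\rho$.

**Step 1. Statistical estimates**

Let $Y$ consist of $q$ observations, with likelihood $L(x,Y)$ and score $S=\nabla_x\log L$. By (A2), whenever $x,x+t\in\mathcal X$,
$$L(x+t,Y)\ge L(x,Y)\exp\big(t\cdot S-q\Lambda\|t\|^2/2\big).\tag{4}$$
Integrating over $Y$ gives $\mathbb E_xe^{t\cdot S}\le e^{q\Lambda\|t\|^2/2}$ for small $t$. Expanding at $t=0$ yields
$$\mathbb E_xS=0,\qquad \mathbb E_xS_l^2\le q\Lambda.\tag{5}$$

**Lemma 2.** *There is a constant $c_0$ with the following property. For $1\le i\le k$, every possibly randomized guess $a(Y)\in\mathbb R^i$ and every integrable $h\ge0$ on $\mathbb R^i$ satisfy*
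$$\mathbb E\,h\big((x_1^*,\dots,x_i^*)-a(Y)\big)\le c_0\,q^{i/2}\int h .$$

*Proof.* Let $f=\pi L$, extended by zero outside $\mathcal X$. Then $\partial_1f=L(\partial_1\pi+\pi S_1)$, and if $d\ge2$,
$$\partial_1\partial_2f=L\big(\partial_1\partial_2\pi+S_2\,\partial_1\pi+S_1\,\partial_2\pi+\pi S_1S_2+\pi\,\partial_1S_2\big).$$
By (A1), (5), and $|\partial_1S_2|\le q\Lambda$, we get $\iint|\partial_1\cdots\partial_if|\,dx\,dY\le c_0q^{i/2}$.

The other derivatives of order at most two are integrable for the same reason. So for almost every $Y$, the fundamental theorem of calculus in each of the first $i$ coordinates gives
$$\int f\,dx_{i+1}\cdots dx_d\le\int|\partial_1\cdots\partial_if|\,dx\qquad\text{for almost every }(x_1,\dots,x_i).$$
Multiply by $h((x_1,\dots,x_i)-a(Y))$ and integrate over $(x_1,\dots,x_i)$ and $Y$. $\square$

Taking $i=1$ and $h$ an indicator, every estimator based on $q$ observations satisfies
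$$\Pr\big(|x_1^*-\hat x_1|\le1/(8c_0\sqrt q)\big)\le1/4.\tag{6}$$
Together with (A3), this shows that $B(Q)=\Theta(1/Q)$.

*Proof of Lemma 1.* Given $x^*=x$, the reference $z$ is independent of the agent's guess $a$. Put $u=\sqrt r\,((x_1,\dots,x_k)-a)$. A hit requires $\sqrt r\,\|z-x\|\ge\|u\|_\infty-1$. By (A3) and Markov's inequality, this has probability at most $\min\{1,\Lambda^2/(\|u\|_\infty-1)_+^4\}$, which is integrable over $u\in\mathbb R^k$. Lemma 2 gives $v_r(q)=O((q/r)^{k/2})$. Since also $v_r(q)\le1$, the upper bound follows.

For the lower bound, let $m=\min\{q,r\}$. The agent's estimate satisfies $\mathbb E\|\bar x_q-z\|^2\le4\Lambda/m$, so $\|\bar x_q-z\|\le\sqrt{8\Lambda/m}$ with probability at least $1/2$. Guess uniformly in the cube of half-width $(\sqrt{8\Lambda}+1)/\sqrt m$ around the first $k$ coordinates of $\bar x_q$. On that event the cube contains all hitting guesses. So the guess hits with probability at least $\frac12(\sqrt{8\Lambda}+1)^{-k}(m/r)^{k/2}$. $\square$

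**Lemma 3.** *The set $\Phi$ can be chosen so that $c_1/q\le e(q)\le c_2/q$ for all $q\ge1$, with constants $c_1,c_2>0$.*

*Proof.* Take an open ball $O$ whose closure lies in $\{\pi>0\}$. By (A3), distinct parameters give distinct distributions. So we can choose $\Phi$ with $g$ nonconstant on $O$.

By (4) and (5), $\mathrm{KL}(P_x\|P_{x'})\le\Lambda\|x-x'\|^2/2$ for one observation. Pinsker's inequality shows that $g$ is Lipschitz. Extend it to a Lipschitz function on $\mathbb R^d$. The estimator $g(\bar x_q)$ then gives the upper bound.

For the lower bound we use the van Trees argument (see Gill and Levit 1995). Since $g$ is nonconstant on $O$, there are a coordinate $l$ and $\psi\in C_c^\infty(O)$ with $\delta=\int g\,\partial_l\psi\ne0$. Let $\hat g(Y)\in[0,1]$ be the posterior mean of $g(x^*)$. Since $\int\partial_l(\psi L)\,dx=0$ and $\mathbb E_xS=0$,
$$\iint(\hat g(Y)-g(x))\,\partial_l(\psi L)\,dx\,dY=-\delta .$$
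The Cauchy–Schwarz inequality and (5) give
$$\delta^2\le e(q)\int_O\frac{(\partial_l\psi)^2+q\Lambda\psi^2}{\pi}\,dx,$$
and the integral is $O(q)$. $\square$

**Step 2. Best responses under arbitrary costs**

Let $\gamma=c_1/(c_2+1)<1$.

**Lemma 4.** *For every cost function and all levels $r\le r'$, the following hold.*

*(i) If $Ms_n(r)\le r$, then $C_n(q)\ge\frac{A\alpha}{2r}\,\omega(q/r)$ for all $q\ge Ms_n(r)$.*

*(ii) $w_n(r)\ge w_n(r')/M$.*

*(iii) $t_n\ge\gamma\min\{q,1/C_n(q)\}$ for every $q$. In particular, $t_n\ge\gamma\,r\,w_n(r)$.*

*Proof.* Write $s=s_n(r)$ and $s'=s_n(r')$.

(i) We have $\omega(q/r)\ge\omega(Ms/r)=M^{k/2}\omega(s/r)\ge(2\beta/\alpha)\,\omega(s/r)$. By Lemma 1, $v_r(q)-v_r(s)\ge\frac\alpha2\omega(q/r)$. Optimality of $s$ gives $C_n(q)\ge\frac Ar(v_r(q)-v_r(s))$.

(ii) We may assume $r'\ge Mr$. Since $q=1$ is free, $C_n(s')\le(A/r')v_{r'}(s')$. If $Ms\le\min\{r,s'\}$, then (i) gives
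$$\frac{A\alpha}{2r}\,\omega(s'/r)\le C_n(s')\le\frac{A\beta}{Mr}\,\omega(s'/r),$$
which contradicts $M>2\beta/\alpha$. So $Ms>\min\{r,s'\}$, and $w_n(r)\ge\min\{1,s'/r\}/M\ge w_n(r')/M$.

(iii) Optimality of $t_n$ and Lemma 3 give
$$\frac{c_1}{t_n}\le\frac{c_2}q+C_n(q)\le\frac{c_2+1}{\min\{q,1/C_n(q)\}}.$$
For the last claim, take $q=s$ and use $C_n(s)\le1/r$. $\square$

By (iii), $w_n(r)\to0$ as $r\to\infty$. Hence the clock stops in both variants.

**Step 3. Honesty is optimal**

Let the other agents be honest. The report of agent $n$ affects neither $r_n$ nor the probabilities of his two roles. The lottery is independent of $x^*$ and of the observations.

Suppose he is a forecaster and collects $q$ observations. He is checked with conditional probability $\chi_n$, and in that event (3) guarantees a reference made of $r_n$ genuine observations. His report may change $\chi_n$, but the prize is divided by $\chi_n$. Any submission yields a guess based on his $q$ observations. So his expected payment is at most $(A/r_n)v_{r_n}(q)$. The same holds with ground truth.

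Suppose he is an auditor and collects $q$ observations. Given $x^*$, the observation $y'$ is independent of his own. So his expected payment is at most $1-\mathbb E[g(x^*)(1-g(x^*))]-e(q)$.

In each role, a truthful cost report makes the requested effort maximize the bound minus his cost, and a truthful submission attains the bound. Hence PACE is EPIC. All payments are nonnegative by construction.

**Step 4. Upper bound on the principal's loss**

Let $n_*$ have the earliest stopping tick, $j_*$, and put $\rho=M^{\lfloor j_*/N\rfloor}$. All final levels are at least $\rho$. At ticks $j_*$ and $j_*+1$, all tentative levels lie in $[\rho,M\rho]$. Tick $j_*+1$ fails for $n_*$, so one of the following holds.

- *Supply failure:* $\sum_{m\ne n_*}w_m(r_m(j_*+1))<\xi$.
- *Reference failure:* $T_{n_*}<M\rho$. This case arises only without ground truth.

We first bound the prediction error. The latest stopping tick $j^\circ$ passes for some agent, and $r_m\le r_m(j^\circ)$ for every $m$. Lemma 4(ii) gives $\sum_mw_m(r_m)\ge\xi/M$. By Lemma 4(iii), agent $m$ collects at least $\gamma r_mw_m(r_m)$ observations in either role. So $Q\ge\gamma\rho\xi/M$ for every outcome of the lottery, and the error is at most $\Lambda M/(\gamma\rho\xi)$.

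We next bound the payments. Auditors receive at most $\sum_m\nu_m\le1/\rho$ in expectation. Forecasters receive at most $(A\beta/\rho)\sum_mw_m(r_m)^{k/2}$.

Under supply failure, omit $n_*$ and the agent whose level rises at tick $j_*+1$. Every other agent has $r_m\ge r_m(j_*)=r_m(j_*+1)$. By Lemma 4(ii), their values $w_m(r_m)$ sum to at most $M\xi\le1$. Under reference failure, Lemma 4(iii) gives $\sum_{m\ne n_*}w_m(r_m)\le T_{n_*}/(\gamma\rho)\le M/\gamma$.

Thus, after omitting at most two agents, the values $w_m(r_m)$ sum to at most $D$. Here $D=M\xi$ with ground truth and $D=M/\gamma$ without it. Applying the Cauchy–Schwarz inequality when $k=1$,
$$\mathcal L=O\Big(\frac1\rho\Big)\cdot\Big[\frac1\xi+A\,N^{1-k/2}D^{k/2}\Big].\tag{7}$$

**Step 5. Lower bound on the benchmark**

Fix any efforts $(q_m)_{m\ne n_*}$ of finite cost, with total $Q$. Let $J=1/Q+\sum_{m\ne n_*}C_m(q_m)$. Since $B(Q)=\Theta(1/Q)$, it suffices to bound $J$ from below.

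Under reference failure, we use $C_m(q_m)\le J$, $Q\ge1/J$, and Lemma 4(iii):
$$M\rho>T_{n_*}\ge\gamma\sum_{m\ne n_*}\min\{q_m,1/J\}\ge\gamma\min\{Q,1/J\}=\gamma/J .$$
Hence $J\ge\gamma/(M\rho)$.

Under supply failure, write $r'_m=r_m(j_*+1)$ and $s_m=s_m(r'_m)$. As $\xi\le1/M$, we have $Ms_m<r'_m$ for each $m\ne n_*$, and $\sum_{m\ne n_*}Ms_m<M\rho$.

If $Q\le2M\rho$, then $J\ge1/(2M\rho)$. Otherwise the set $G=\{m\ne n_*:q_m\ge Ms_m\}$ supplies more than $Q/2>M\rho$ observations. Lemma 4(i) and $\omega(u)\ge\min\{1,u\}$ give
$$J\ge\frac{A\alpha}{2M\rho}\sum_{m\in G}\min\Big\{1,\frac{q_m}{M\rho}\Big\}\ge\frac{A\alpha}{2M\rho}.$$

For convex costs, this last bound improves. Lemma 4(i) gives $C_m(q)/q\ge A\alpha/(2M^2\rho^2)$ for $Ms_m\le q\le r'_m$. Convexity and $C_m(1)=0$ make $C_m(q)/q$ nondecreasing, so the inequality holds for all $q\ge Ms_m$. Then
$$J\ge\frac1Q+\frac{A\alpha Q}{4M^2\rho^2}\ge\frac{\sqrt{A\alpha}}{M\rho}.$$

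In summary,
$$\mathrm{OPT}_1=\Omega(A/\rho)\ \text{ for all costs},\qquad \mathrm{OPT}_1=\Omega(\sqrt A/\rho)\ \text{ for convex costs}.\tag{8}$$
The bracket in (7) is $O(1)$ in case (a), $O(N^{1/3})$ in case (b), and $O(1)$ in case (c). Dividing by (8) gives the three ratios. $\square$

### C. Proof of Theorem 3: Lower Bounds

We first show how an agent can forge a large sample from a small one, and then construct the two cost distributions.

**Step 1. Forging observations**

**Lemma 5.** *If $d=1$, there is a constant $\kappa\in(0,1]$ with the following property. For all $1\le m\le q$, some randomized map turns $m$ observations into $q$ outputs whose law dominates $\kappa\sqrt{m/q}$ times the law of $q$ genuine observations, for every $x$ in the support of $\pi$.*

*Proof.* Fix $\delta>0$ smaller than the distance in (A1), and let $W=(\sqrt{2\Lambda}+\delta)/\sqrt m$. Draw $\tilde x$ uniformly from $[\bar x_m-W,\bar x_m+W]$. Output $q$ independent draws from $P_{\tilde x}$, or arbitrary values if $\tilde x\notin\mathcal X$.

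With probability at least $1/2$, we have $|\bar x_m-x|\le\sqrt{2\Lambda/m}$. So $\tilde x$ has density at least $1/(4W)$ on $[x-\delta/\sqrt q,\,x+\delta/\sqrt q]$. By (4),
$$L(x+t,Y)+L(x-t,Y)\ge2e^{-q\Lambda t^2/2}L(x,Y).$$
The law of the output therefore dominates the measure with density
$$\frac1{4W}\cdot\frac{2\delta}{\sqrt q}\,e^{-\Lambda\delta^2/2}\,L(x,Y).$$
Take $\kappa=\delta e^{-\Lambda\delta^2/2}/\big(2(\sqrt{2\Lambda}+\delta)\big)$. $\square$

Fix any strategy of agent $n$. Given $x^*$, the other agents' types and observations, and all other randomness, his payment is a nonnegative function of the observations fed to that strategy. Feeding it forged observations thus preserves at least a fraction $\kappa\sqrt{m/q}$ of its expected payment. Because types are independent, an imitator faces the same distribution of opponents as the type he imitates.

Below, $P_n(\theta)$ is the equilibrium expected payment of agent $n$ with type $\theta$. Let $\Pi_n=\mathbb E P_n(\theta)$ and $\Pi=\sum_n\Pi_n$, which we may assume finite. Equilibrium payoffs are nonnegative.

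Let $u_1,\dots,u_N$ be i.i.d. uniform on $[1,N+1]$. Then $\mathbb Eu_n^{-2}\le1/N$. The third smallest value, $u_{(3)}$, is distributed as $1+N\cdot\mathrm{Beta}(3,N-2)$, so $\mathbb Eu_{(3)}\le4$ and $\mathbb Eu_{(3)}^2\le19$.

**Step 2. Arbitrary costs and multi-round mechanisms**

Let $\bar q=\lceil N^{4/3}\rceil$ and $\theta_n=u_n$. Set $C_n(q)=\theta_n^2/\bar q$ for $2\le q\le\bar q$, and $C_n(q)=\infty$ for $q>\bar q$. After any two agents are removed, an agent of type at most $u_{(3)}$ remains and can collect $\bar q$ observations. Hence
$$\mathbb E[\mathrm{OPT}_2]\le(\Lambda+19)N^{-4/3}.$$

Say that an agent *works* if he collects more than one observation. Let $X_n(\theta)$ be the probability that type $\theta$ works. Then $P_n(\theta)\ge\theta^2X_n(\theta)/\bar q$.

Every type can forge $\bar q$ observations from his free one and run the strategy of type $\theta$ on them, at no cost. So for every $\theta$,
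$$\Pi_n\ge\kappa\,\bar q^{-1/2}P_n(\theta)\ge\kappa\,\bar q^{-3/2}\theta^2X_n(\theta).$$
Divide by $\theta^2$, average over $\theta$, and sum over $n$. Since $\bar q^{3/2}\le3N^2$,
$$\Pr(\text{some agent works})\le\frac{\bar q^{3/2}\,\Pi}{\kappa N}\le\frac{3N\Pi}\kappa .$$

If $\Pi\ge\kappa/(12N)$, the loss is $\Omega(1/N)$. Otherwise, nobody works with probability at least $3/4$. Define $\hat x^0$ by running the mechanism and returning its prediction, except that we stop and return $0$ as soon as an agent decides to work. This estimator uses only the $N$ free observations and randomness independent of $x^*$. It equals $\hat x$ when nobody works. By (6),
$$\Pr\big(|\hat x-x^*|>1/(8c_0\sqrt N)\big)\ge1/2 .$$
The loss is again $\Omega(1/N)$, which proves (a).

**Step 3. Linear costs and single-round mechanisms**

Let $K=\sqrt N$, $\theta_n=\min\{u_n,K\}$, and $C_n(q)=N^{-3}\theta_n(q-1)$. Letting one agent collect $\lceil N^{3/2}\rceil$ observations gives
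$$\mathbb E[\mathrm{OPT}_2]\le(\Lambda+4)N^{-3/2}.$$

Now let $X_n(\theta)=\mathbb E[q_n-1\mid\theta_n=\theta]$, so that $P_n(\theta)\ge N^{-3}\theta X_n(\theta)$. Let $U_n$ be the equilibrium payoff of type $K$. Every type can copy type $K$ at no greater cost, so $\Pi_n\ge U_n$.

For $\lambda\in(0,1]$, type $K$ can deviate as follows. He behaves like type $\theta$. When that type would collect $q$ observations, he collects $m=1+\lfloor\lambda(q-1)\rfloor$ and forges $q$. In a single-round mechanism, $q$ is independent of $x^*$ and of the observations. Since $\lambda q/2\le m\le q$ and $m-1\le\lambda(q-1)$,
$$U_n\ge N^{-3}X_n(\theta)\big(\kappa\theta\sqrt{\lambda/2}-K\lambda\big).$$
Choosing $\lambda=\kappa^2\theta^2/(8K^2)$ gives $U_n\ge\kappa^2\theta^2X_n(\theta)/(8KN^3)$. As $\mathbb E\theta_n^{-2}\le2/N$, the total effort $Q$ satisfies
$$\mathbb EQ\le N+16\,\kappa^{-2}N^{5/2}\,\Pi .$$

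If $\Pi\le N^{-5/4}$, then $\mathbb EQ=O(N^{5/4})$. Conditioning on the efforts and applying Jensen's inequality, the prediction error is at least $\mathbb EB(Q)=\Omega(1/\mathbb EQ)=\Omega(N^{-5/4})$. If $\Pi>N^{-5/4}$, the payments alone are this large. The ratio is therefore $\Omega(N^{1/4})$.

In the continuous Gaussian model, take $C_n(q)=N^{-3}\theta_nq$ and $X_n(\theta)=\mathbb E[q_n\mid\theta_n=\theta]$. The imitator exerts effort $\lambda q$ and uses his observation as though it had precision $q$. The density of $\mathcal N(x,1/(\lambda q))$ is everywhere at least $\sqrt\lambda$ times that of $\mathcal N(x,1/q)$. So the same inequalities hold with $\kappa=\Lambda=1$, and the error is at least $1/(\tau+\mathbb EQ)$. This proves (b). $\square$

## References

Ananthakrishnan, N., S. Bates, M. I. Jordan, N. Haghtalab. 2024. Delegating data collection in decentralized machine learning. *AISTATS*. arXiv:2309.01837.

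Axelrod, B., S. Garg, V. Sharan, G. Valiant. 2020. Sample amplification: Increasing dataset size even when learning is impossible. *ICML*. arXiv:1904.12053.

Brier, G. W. 1950. Verification of forecasts expressed in terms of probability. *Monthly Weather Review* 78.

Cai, Y., C. Daskalakis, C. Papadimitriou. 2015. Optimum statistical estimation with strategic data sources. *COLT*.

Chakraborty, I., F. Khalil, J. Lawarrée. 2021. Competitive procurement with ex post moral hazard. *RAND Journal of Economics* 52.

Chen, K., A. Clinton, K. Kandasamy. 2025. Incentivizing truthful submissions in a data marketplace for mean estimation. arXiv:2502.16052.

Chen, K., D. Ghavidel, V. Gupta, Y.-F. Huang. 2019. Distributed estimation in the presence of strategic data sources. arXiv:1908.04780.

Chen, Y., S. Zheng. 2019. Prior-free data acquisition for accurate statistical estimation. *ACM EC*. arXiv:1811.12655.

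Gill, R. D., B. Y. Levit. 1995. Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* 1.

Goldberg, A. V., J. D. Hartline, A. R. Karlin, M. Saks, A. Wright. 2006. Competitive auctions. *Games and Economic Behavior* 55.

Hu, Y., M. J. Wainwright, S. Bates. 2026. Buying data of unknown quality: Statistical information procurement auctions. arXiv:2604.08821.

Luo, Y., N. B. Shah, J. Huang, J. Walrand. 2018. Parametric prediction from parametric agents. *Operations Research* 66. arXiv:1602.07435.

Miller, N., P. Resnick, R. Zeckhauser. 2005. Eliciting informative feedback: The peer-prediction method. *Management Science* 51.

Mookherjee, D., I. Png. 1989. Optimal auditing, insurance, and redistribution. *Quarterly Journal of Economics* 104.

Osband, K. 1989. Optimal forecasting incentives. *Journal of Political Economy* 97.

Prelec, D. 2004. A Bayesian truth serum for subjective data. *Science* 306.

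Saig, E., I. Talgam-Cohen, N. Rosenfeld. 2023. Delegated classification. *NeurIPS*. arXiv:2306.11475.

Shah, N. B., D. Zhou. 2015. Double or nothing: Multiplicative incentive mechanisms for crowdsourcing. *NeurIPS*.

Wu, F. 2024. Incentivizing information acquisition. arXiv:2410.13978.
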